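\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{{\bf A}}
\newcommand{\F}{{\bf F}}
\newcommand{\av}{{\bf a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sharp bounds on bulk superconductivity]{Sharp pointwise bounds on bulk
superconductivity near the second critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that near the second critical field every solution of the
two-dimensional Ginzburg-Landau system satisfies
\[
|\psi(x)|^2\le 2\max\{1-\sigma/\kappa+C\kappa^{-2},0\}
+Ce^{-c\kappa\dist(x,\partial\Omega)}.
\]
Both the constant $2$ and the order $\kappa^{-2}$ are optimal. This sharpens
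estimates of Fournais and Helffer and of Fournais and Kachmar. We also
prove a three-dimensional bound left open by the latter authors.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be bounded, smooth and simply connected. A
superconducting cylinder over $\Omega$, placed in a constant axial magnetic
field, has the Ginzburg-Landau energy
\begin{equation}\label{eq:G}
\mathcal G(\psi,\A)=\int_\Omega |p_{\kappa\sigma\A}\psi|^2-\kappa^2|\psi|^2
+\frac{\kappa^2}{2}|\psi|^4+(\kappa\sigma)^2|\curl\A-1|^2\,dx .
\end{equation}
Here $p_{\A}=-i\nabla+\A$, the function $\psi$ is the order parameter,
$\kappa$ is a material constant, and $\sigma$ measures the applied field.
Throughout we write
\[
\tau=1-\frac{\sigma}{\kappa},\qquad d(x)=\dist(x,\partial\Omega),\qquad
|s|_+=\max(s,0).
\]

For large $\kappa$, superconductivity leaves the interior of the sample as
$\sigma$ crosses the second critical field $H_{C_2}\approx\kappa$, and survives
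only along the boundary \cite{Pan,SS}. Answering a question from \cite{SS,AS},
Fournais and Helffer \cite{FH} showed that critical points of $\mathcal G$
satisfy $|\psi|\le C|\kappa/\sigma-1|_+^{1/2}+o(1)$ where $\kappa d\gg1$.
The best quantitative version that we know is due to Fournais and Kachmar
\cite[Theorem~1.4]{FK}: if $\sigma/\kappa\to1$ and $0<\delta<1$, then
\begin{equation}\label{eq:FK}
\|\psi\|_{L^\infty(\{d\ge\kappa^{-1+\delta}\})}\le
C\max\big\{|\kappa/\sigma-1|^{1/2},\,\kappa^{-1+\delta}\big\}.
\end{equation}
Both proofs leave $C$ undetermined. Above $H_{C_2}$, Almog \cite{Al}, extending
\cite{Pan}, obtained exponential decay away from the boundary when
$\sigma-\kappa\gg\kappa^{-1}\log\kappa$.

Our main result, Theorem~\ref{thm:main} below, provides a universal $\tau_0>0$
such that all critical points with $\tau\le\tau_0$ satisfy
\begin{equation}\label{eq:intro}
|\psi(x)|^2\le 2\,|\tau+C\kappa^{-2}|_++Ce^{-c\kappa d(x)},\qquad x\in\Omega .
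\end{equation}
With $5/2$ in place of $2$ the bound holds for all $\sigma>0$. Thus the
remainder $\kappa^{-1+\delta}$ in \eqref{eq:FK} becomes $\kappa^{-1}$, already at
a distance $C\kappa^{-1}\log\kappa$ from the boundary. The boundary layer decays
exponentially, uniformly through the transition. For $\sigma\ge\kappa+C/\kappa$
the bulk term vanishes. Conversely, for
$\frac35\kappa\le\sigma\le\kappa-C'/\kappa$, minimizers satisfy
$\sup|\psi|^2\ge\tau/4$ on any fixed ball (Theorem~\ref{thm:opt}). In this sense
$H_{C_2}=\kappa+O(\kappa^{-1})$.

The proof rests on two inequalities at a maximum point of $|\psi|$. The first
comes from averaging over circles around that point. The second is a maximum
principle for the cubic nonlinearity in the lowest Landau band. It uses the
dilation of Gaussian weights that underlies the theory of Hankel forms on Fock
space \cite{JPR}. The Gaussian, which gives equality, is a known stationary
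wave of the lowest Landau level equation \cite{GGT}. The rescaling and the
projection onto the lowest band are taken from \cite{FH}. Working at a weighted
maximum, and recovering the induced field by integration from the boundary,
adapt ideas of \cite[Section~3]{FK}. In Section~\ref{sec:3D} a related argument
gives the three-dimensional estimate asked for in the introduction of
\cite{FK3}.

It remains to say how sharp \eqref{eq:intro} is. In the disc, the constant $2$
cannot be lowered, and at $\sigma=\kappa$ there are critical points of size
$\kappa^{-1}$ in the bulk (Theorem~\ref{thm:opt}). These are sustained by a
surface current that lowers the interior field. We do not claim that they are
minimizers. We have not been able to prove the constant $2$ for all $\tau$, and
$\tau_0$ is not explicit. For the limiting equation in the plane, the best
constant in the bound $\|u\|_\infty\le C_{\max}\sqrt{b-1}$ of \cite{FH}
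satisfies $\sqrt2\le C_{\max}\le\sqrt{32/13}<1.57$. The value $\sqrt2$ is
admissible for $b$ near $1$ and for $b\ge16/13$. The interval in between remains
open.

\section{Pointwise estimates on the Ginzburg-Landau system}\label{sec:system}
The critical points of $\mathcal G$ solve
\begin{equation}\label{eq:GL}
\begin{aligned}
&p_{\kappa\sigma\A}^2\psi=\kappa^2(1-|\psi|^2)\psi,\quad
\curl^2\A=-\tfrac1{\kappa\sigma}\Re\big(\overline\psi\,p_{\kappa\sigma\A}\psi\big)
&&\text{in }\Omega,\\
&{\bf n}\cdot p_{\kappa\sigma\A}\psi=0,\quad \curl\A=1&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where $\curl^2\A=(\partial_2\curl\A,-\partial_1\curl\A)$ and ${\bf n}$ is the unit
normal. We fix the gauge by $\Div\A=0$ and $\A\cdot{\bf n}=0$. Solutions of class
$H^1$ are then smooth up to the boundary. We put $\F(x)=(-x_2/2,x_1/2)$.

\begin{theorem}\label{thm:main}
There exist a universal constant $\tau_0\in(0,2/5]$ and constants
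$c,C,\kappa_0>0$, depending only on $\Omega$, such that every solution of
\eqref{eq:GL} with $\kappa\ge1$ and $\sigma>0$ satisfies
\begin{equation}\label{eq:main}
|\psi(x)|^2\le\Lambda\,|\tau+C\kappa^{-2}|_++Ce^{-c\kappa d(x)},\qquad
\Lambda=\begin{cases}2,&\tau\le\tau_0,\\ 5/2,&\tau>\tau_0,\end{cases}
\end{equation}
for all $x\in\Omega$. If $\tau\le2/5$ and $\kappa\ge\kappa_0$, then also
\begin{align}
\|\curl\A-1\|_\infty&\le C(\kappa^{-2}+\kappa^{-1}|\tau|_+),\label{eq:field}\\
|p_{\kappa\sigma\A}\psi(x)|^2&\le
C\kappa^2\big(|\tau|_++\kappa^{-2}+e^{-c\kappa d(x)}\big).\label{eq:grad}
\end{align}
\end{theorem}

We need three known facts. The maximum principle gives $|\psi|\le1$. By
\cite{GP}, $\psi=0$ if $\sigma\ge C\max(\kappa,1)$. Finally, for large $\kappa$
and $\kappa/2\le\sigma\le C\kappa$,
\begin{equation}\label{eq:apriori}
\|p_{\kappa\sigma\A}\psi\|_\infty\le C\kappa,
\end{equation}
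see \cite{FHell} or \cite[Lemma~2.2]{FK}. Since $|\psi|\le1$, the bound
\eqref{eq:main} is trivial for bounded $\kappa$ and for $\tau\ge2/5$. We
therefore assume in this section that $\kappa$ is large and that
$b:=\kappa/\sigma\in[C^{-1},5/3]$. Note that $b\tau=b-1$.

With $\ell=\sqrt{\kappa\sigma}$, define on $\ell\Omega$
\[
\Psi(x)=\psi(x/\ell),\quad \av(x)=\ell\A(x/\ell),\quad h=\curl\av,\quad
D(x)=\ell\,d(x/\ell).
\]
Then
\begin{equation}\label{eq:scaled}
p_\av^2\Psi=b(1-|\Psi|^2)\Psi,\qquad |\nabla h|\le\ell^{-2}|\Psi|\,|p_\av\Psi|,
\end{equation}
and $h=1$ on the boundary. By \eqref{eq:apriori}, $|\nabla h|\le C\kappa^{-2}$.
Hence
\[
\beta:=\|h-1\|_\infty+\kappa^{-2}\le C\kappa^{-1}.
\]
For $x_0\in\ell\Omega$ and $|y|<D(x_0)$, the Poincar\'e lemma gives
\begin{equation}\label{eq:gauge}
\av(x_0+y)=\nabla\varphi(y)+\F(y)+\av'(y),\qquad
\av'(y)=2\F(y)\int_0^1s\,\big(h(x_0+sy)-1\big)\,ds,
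\end{equation}
with $\varphi(y)=\int_0^1\av(x_0+sy)\cdot y\,ds$. In particular
$|\av'|+|\Div\av'|\le C\beta|y|\le C$. Interior $W^{2,p}$ estimates in this gauge
yield
\begin{equation}\label{eq:interior}
|p_\av\Psi(x_0)|\le C\sup_{B(x_0,1)}|\Psi|\qquad\text{if }D(x_0)>1 .
\end{equation}

\begin{lemma}\label{lem:weight}
There are constants $c_0,C_0,L>0$ and a universal $\tau_0>0$ such that, for large
$\kappa$, the bound $|\Psi|^2\le T+Le^{-c_0D}$ holds in each of the following
cases:
\begin{enumerate}
\item[(i)] $T=\frac{32}{13}|\tau+C_0\beta|_+$;
\item[(ii)] $\tau\le\tau_0$ and
$T=2\big|\tau-\frac1{20}|\tau|_+^2+C_0\beta\big|_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\ge1$ and $m_0\le1$ be constants for which both parts of
Proposition~\ref{prop:local} below hold with $\gamma=1/20$. Take $c_0=1/(32K)$
and $\tau_0=m_0/10$. The constants $C_0$ and $L$ are chosen below.

Suppose that the bound fails, and let $x_0$ maximize
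$|\Psi|^2/(T+Le^{-c_0D})$. Put
\[
M=|\Psi(x_0)|,\qquad D_0=D(x_0),\qquad E=Le^{-c_0D_0},\qquad
\delta=\frac{c_0E}{T+E}.
\]
Then $T+E<M^2\le1$, so $D_0\ge4$ if $L$ is large. Since $D$ is $1$-Lipschitz and
$e^{c_0r}-1\le c_0e^r$, maximality gives
\[
|\Psi(x_0+y)|\le M(1+\delta e^{|y|}),\qquad |y|<D_0 .
\]

Let $U(y)=e^{i\varphi(y)}\Psi(x_0+y)/\Psi(x_0)$ and $P=p_{\F+\av'}$. Write
$\epsilon=b-1$ and $m=bM^2$. By \eqref{eq:scaled},
\[
(p_\F^2-1)U=(\epsilon-m|U|^2)U-2\av'\cdot PU+(i\Div\av'+|\av'|^2)U .
\]
By \eqref{eq:interior}, $|U|+|PU|\le Ce^{|y|}$ for $|y|\le D_0-2$. Choose a cutoff
$0\le\chi\le1$ with bounded derivatives, equal to $1$ for $|y|\le D_0-3$ and to
$0$ for $|y|\ge D_0-2$. Set $u=\chi U$. As $m|U|^2\le b$, the terms created by
the cutoff are bounded by $Ce^{|y|}$, and they vanish for $|y|<D_0-3$. Hence
\[
|(p_\F^2-1)u-(\epsilon-m|u|^2)u|\le\eta e^{3|y|},\qquad
\eta=C(\beta+e^{-2D_0}),
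\]
where $C$ does not depend on $T$ or $L$. Fix $C_0$ so that
$K\eta/b\le C_0(\beta+E/L)$, and take $L\ge8C_0$.

Proposition~\ref{prop:local}(a), divided by $b$, now reads
\begin{equation}\label{eq:usea}
M^2\big(\tfrac{13}{32}-K\delta\big)\le\tau+C_0\beta+C_0E/L .
\end{equation}
We have $K\delta\le\frac1{32}$ and $K\delta(T+E)=E/32$, so the left side exceeds
$\frac{13}{32}T+\frac38E$. This is a contradiction in case (i).

In case (ii), \eqref{eq:usea} gives
$m\le\frac{40}9(\tau_0+C_0\beta+C_0/L)\le m_0$ for large $\kappa$ and $L$. Thus
Proposition~\ref{prop:local}(b) applies, and
\[
M^2\big(\tfrac12-K\delta\big)+\tfrac b{20}M^4\le\tau+C_0\beta+E/8 .
\]
If $\tau>0$, then $b>1$ and $M^2>T\ge\tau$. So in all cases the left side exceeds
$\frac12T+\frac{15}{32}E+\frac1{20}|\tau|_+^2$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weight}(i), \eqref{eq:interior} and \eqref{eq:apriori},
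\begin{equation}\label{eq:both}
|\Psi|^2+|p_\av\Psi|^2\le C\big(|\tau|_++\beta+e^{-c_0D}\big).
\end{equation}
We integrate the bound \eqref{eq:scaled} for $\nabla h$ along a shortest segment
from the boundary to a given point. Its length is at most $C\kappa$, and $D$ is
its arclength parameter. Therefore
\[
\beta\le C\kappa^{-2}+C\kappa^{-1}(|\tau|_++\beta).
\]
For large $\kappa$ this proves $\beta\le C(\kappa^{-2}+\kappa^{-1}|\tau|_+)$.
Hence \eqref{eq:field} holds, and \eqref{eq:grad} follows from \eqref{eq:both}.

In particular $C_0\beta\le\frac1{20}|\tau|_+^2+C\kappa^{-2}$, so
Lemma~\ref{lem:weight}(ii) gives \eqref{eq:main} for $\tau\le\tau_0$. For
$\tau>\tau_0$ we use Lemma~\ref{lem:weight}(i) and
$\frac{32}{13}(1+C/\kappa)\le\frac52$.
\end{proof}

\section{Estimates for the problem in the plane}\label{sec:plane}
For $b>0$, let $M(b)$ be the supremum of $\|u\|_\infty$ over all bounded
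solutions of
\begin{equation}\label{eq:GLb}\tag{$GL_b$}
p_\F^2u=b(1-|u|^2)u\qquad\text{on }\R^2 .
\end{equation}
In this section $\tau=1-1/b$.

\begin{theorem}\label{thm:plane}
{\rm(i)} For all $b>0$ we have $M(b)^2\le\frac{32}{13}|\tau|_+$.

{\rm(ii)} As $b\searrow1$,
\[
M(b)^2=2\tau-\tau^2\log\tfrac{27}{16}+o(\tau^2).
\]
The same expansion holds for $|u(0)|^2$, uniformly over the non-zero bounded
radial solutions $u$ of \eqref{eq:GLb}.
\end{theorem}

Write $H=p_\F^2-1$ and $\gamma_*=\frac18\log\frac{27}{16}=0.065\ldots$\,. The
upper bounds follow from an estimate for approximate solutions.

\begin{proposition}\label{prop:local}
Let $\epsilon\in\R$, $m>0$, $\eta\ge0$ and $0\le\delta\le1$, and put
$\rho=\eta+m\delta$. Suppose that $u\in C^2(\R^2)$ satisfies
\[
u(0)=1,\qquad|u(x)|\le1+\delta e^{|x|},\qquad
|Hu-(\epsilon-m|u|^2)u|\le\eta e^{3|x|}.
\]
\begin{enumerate}
\item[(a)] There is a universal $K$ such that
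$\epsilon\ge\frac{13}{32}m-K\rho$.
\item[(b)] For each $\gamma<\gamma_*$ there are $m_\gamma,K_\gamma>0$, depending
only on $\gamma$, such that $\epsilon\ge\frac12m+\gamma m^2-K_\gamma\rho$ whenever
$m\le m_\gamma$.
\end{enumerate}
\end{proposition}

We use the notation
\[
z=\frac{x_1-ix_2}{\sqrt2},\qquad t=|z|^2,\qquad g=e^{-t/2},\qquad
d\nu=\frac{dx}{2\pi}.
\]
The mean of $u$ over the circle $|z|^2=t$ is denoted by $\langle u\rangle(t)$, so
that $\int u\,d\nu=\int_0^\infty\langle u\rangle\,dt$. If $\zeta$ is the complex
coordinate of $y$, the projection onto the lowest Landau band is
\[
\Pi u(x)=\int\Pi(x,y)u(y)\,d\nu(y),\qquad
\Pi(x,y)=e^{z\bar\zeta-(|z|^2+|\zeta|^2)/2}.
\]
We have $|\Pi(x,y)|=g(x-y)$, and $\Pi u/g$ is an entire function of $z$. Both $H$
and $\Pi$ commute with the magnetic translations
$u\mapsto e^{i\F(x_0)\cdot x}u(x+x_0)$.

\begin{lemma}\label{lem:radial}
Let $u\in C^2(\R^2)$ with $|u|+|Hu|\le Ce^{k|x|}$ for some $k$, and let
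$Y=\langle u\rangle/g$. Then
\begin{gather}
2te^{-t}Y'(t)=-\int_0^tg\,\langle Hu\rangle\,ds,\qquad
\int g\,Hu\,d\nu=0,\label{eq:ode}\\
u(x)-\Pi u(x)=-\frac12\int\log\big(|z-\zeta|^2\big)\,\Pi(x,y)\,Hu(y)\,d\nu(y).
\label{eq:green}
\end{gather}
\end{lemma}

\begin{proof}
In polar coordinates $H=-\Delta-i\partial_\theta+|x|^2/4-1$. Averaging over
circles gives $g\langle Hu\rangle=-2(te^{-t}Y')'$, which is the first identity.
Thus $te^{-t}Y'$ has a limit at infinity. If the limit were non-zero,
$|\langle u\rangle|$ would grow like $e^{t/2}/t$. This proves the second
identity, and shows that $te^{-t}Y'$ decays exponentially. Integrating by parts
twice,
\[
\int_0^\infty(\log t)\,g\langle Hu\rangle\,dt=2\int_0^\infty e^{-t}Y'\,dt
=2\big(\Pi u(0)-u(0)\big).
\]
This is \eqref{eq:green} at $x=0$. Magnetic translation gives the general case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}(a)]
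Define the convex function
\[
\Phi(s)=s^3\quad(s\ge\tfrac12),\qquad\Phi(s)=\tfrac34s-\tfrac14\quad(s\le\tfrac12).
\]
It satisfies $\Phi'\ge\frac34$ and $\int_0^1\Phi=\frac{13}{64}$. We claim that
\begin{equation}\label{eq:convex}
|\xi|^2\Re\xi\ge\Phi(\Re\xi)-(\omega^3-1)\qquad
\text{if }\xi\in\mathbb C,\ \omega\ge\max(1,|\xi|).
\end{equation}
Let $s=\Re\xi$. For $s\ge0$ use $s^3-\frac34s+\frac14=(s+1)(s-\frac12)^2\ge0$.
For $s<0$ use $|\xi|^2s\ge\omega^2s\ge\frac34s-(\omega^2-\frac34)\omega$.

Let $Y=\Re\langle u\rangle/g$. We apply \eqref{eq:convex} with
$\omega=1+\delta e^{|x|}$, for which $\omega^3-1\le7\delta e^{3|x|}$. By Jensen's
inequality and \eqref{eq:ode},
\begin{equation}\label{eq:diffineq}
2te^{-t}Y'(t)\ge\int_0^tg\,\big(m\Phi(gY)-\epsilon gY-7\rho e^{3\sqrt{2s}}\big)\,ds .
\end{equation}
Choose $K\ge7$ such that $7\int_0^te^{3\sqrt{2s}-s/2}ds\le K(1-e^{-t})$ for all
$t>0$, and suppose that
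\[
\epsilon':=\tfrac{13}{32}m-\epsilon>K\rho .
\]
Then $s\mapsto m\Phi(s)-\epsilon s$ is increasing. Also $Y(0)=1$ and
$2Y'(0)\ge m-\epsilon-7\rho>0$. As long as $Y\ge1$ on $[0,t]$, we may replace $gY$
by $g$ in \eqref{eq:diffineq}, and we get
\[
2te^{-t}Y'(t)\ge2m\int_{g(t)}^1\big(\Phi(s)-\tfrac{13}{32}s\big)\,ds
+(\epsilon'-K\rho)(1-e^{-t}).
\]
The integrand is increasing and has integral zero over $[0,1]$, so the first term
is non-negative. Hence $Y$ keeps increasing, and
$2Y'\ge(\epsilon'-K\rho)(e^t-1)/t$ for all $t>0$. It follows that
$gY\ge ce^{t/2}/t$ for large $t$. This contradicts $|u|\le2e^{\sqrt{2t}}$.
\end{proof}

The sharp constant comes from the next lemma. Put $J(u)=\int g\,|u|^2u\,d\nu$.

\begin{lemma}\label{lem:LLL}
Let $f=gq$ with $q$ entire in $z$ and $|f|\le Ce^{k|x|}$. Set $\alpha=f(0)$ and
$W=f-\alpha g$. Then
\begin{equation}\label{eq:LLL}
J(f)=\tfrac12|\alpha|^2\alpha
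+2\int g^2\Big(\alpha|W|^2+W^2\,\overline{f(2x)}\Big)\,d\nu .
\end{equation}
In particular, if $|f|\le f(0)=1$, then $\Re J(f)\ge\frac12$, with equality only
for $f=g$.
\end{lemma}

\begin{proof}
Write $q=\alpha+w$. We expand $q^2\bar q=(\alpha^2+2\alpha w+w^2)\bar q$ and use
the mean value property to find
\[
J(f)=\int q^2\bar q\,e^{-2t}d\nu
=\tfrac12|\alpha|^2\alpha+2\alpha\int|w|^2e^{-2t}d\nu+\int_0^\infty Q(t)e^{-2t}dt,
\]
where $Q=\langle w^2\bar q\rangle$. If $w^2=\sum c_jz^j$ and $q=\sum q_jz^j$, then
$Q(t)=\sum c_j\bar q_jt^j$. Therefore
$\langle w^2\,\overline{q(2\,\cdot)}\rangle(t)=Q(2t)$, and
\[
\int_0^\infty Q(t)e^{-2t}dt=2\int_0^\infty Q(2t)e^{-4t}dt
=2\int w(z)^2\,\overline{q(2z)}\,e^{-4t}d\nu .
\]
Since $W=gw$ and $f(2x)=q(2z)e^{-2t}$, this proves \eqref{eq:LLL}.

If $|f|\le f(0)=1$, then
$\Re J(f)\ge\frac12+2\int g^2|W|^2(1-|f(2x)|)\,d\nu\ge\frac12$. Suppose that
equality holds and $W\not\equiv0$. The zeros of $W$ are isolated, so
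$|f|\equiv1$. Then $\log|q|=|z|^2/2$ would be harmonic, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}(b)]
If the assertion is false, there are data $u_n,\epsilon_n,m_n,\rho_n$ with
$m_n\to0$ such that $\lambda_n=\epsilon_n/m_n$ and $r_n=\rho_n/m_n$ satisfy
\begin{equation}\label{eq:contra}
\tfrac{13}{32}-Kr_n\le\lambda_n<\tfrac12+\gamma m_n-nr_n .
\end{equation}
The left inequality is part (a). Hence $r_n\to0$, and along a subsequence
$\lambda_n\to\lambda\le\frac12$. Moreover,
\begin{equation}\label{eq:Hun}
m_n^{-1}Hu_n=(\lambda_n-|u_n|^2)u_n+O(r_ne^{3|x|}).
\end{equation}
Put $f_n=\Pi u_n$, $v_n=u_n-f_n$ and $\alpha_n=f_n(0)=1-v_n(0)$. By
Lemma~\ref{lem:radial},
\begin{gather}
|v_n|\le Cm_ne^{3|x|},\qquad|f_n|\le1+C(m_n+r_n)e^{3|x|},\label{eq:bounds}\\
\lambda_n\alpha_n=J(u_n)+O(r_n).\label{eq:proj}
\end{gather}
The bounds \eqref{eq:bounds} justify dominated convergence in all integrals
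below.

By Montel's theorem, a subsequence of $f_n$ converges locally uniformly to some
$f$, with $f/g$ entire and $|f|\le f(0)=1$. By \eqref{eq:proj},
$J(f)=\lambda\le\frac12$. Lemma~\ref{lem:LLL} then forces $f=g$ and
$\lambda=\frac12$.

By \eqref{eq:Hun} and \eqref{eq:green}, $v_n/m_n$ converges pointwise to the
right side of \eqref{eq:green} with $Hu$ replaced by $\frac12g-g^3$. We call this
limit $v$. To compute it, define $V$ by
\[
V'(t)=\frac{1-e^{-t}}{4t},\qquad\int_0^\infty e^{-t}V\,dt=0 .
\]
Then $H(gV)=\frac12g-g^3$ and $\Pi(gV)=0$, so $v=gV$ by \eqref{eq:green}.
Integration by parts and Frullani's formula give
\[
v(0)=-\int_0^\infty e^{-t}V'dt=-\tfrac14\log2,\qquad
\int g^3v\,d\nu=\tfrac12\big(v(0)+\tfrac14\log\tfrac32\big)=-\tfrac18\log\tfrac43 .
\]

Expanding the cubic term in $J$, we obtain
\begin{equation}\label{eq:expand}
J(u_n)=J(f_n)+3m_n\int g^3v\,d\nu+o(m_n).
\end{equation}
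With $W_n=f_n-\alpha_ng$, \eqref{eq:LLL} and \eqref{eq:bounds} give
\[
\Re J(f_n)\ge\tfrac12|\alpha_n|^2\Re\alpha_n
-C(m_n+r_n)\int g^2|W_n|^2e^{6|x|}d\nu .
\]
The last integral tends to zero, because $W_n\to0$. We insert these two relations
into \eqref{eq:proj} and divide by $\Re\alpha_n$. Since
$\alpha_n=1-m_nv(0)+o(m_n)$,
\begin{equation}\label{eq:final}
\lambda_n\ge\tfrac12+m_n\Big(-v(0)+3\int g^3v\,d\nu\Big)-o(m_n)-Cr_n .
\end{equation}
The expression in parentheses equals
$\frac14\log2-\frac38\log\frac43=\gamma_*$. As $\gamma<\gamma_*$, this
contradicts \eqref{eq:contra} for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $u\neq0$ be a bounded solution and let $0<\delta\le1$. After a magnetic
translation, $\|u\|_\infty\le(1+\delta)|u(0)|$. We apply
Proposition~\ref{prop:local} to $u/u(0)$, with $\epsilon=b-1$, $m=b|u(0)|^2$ and
$\eta=0$, and let $\delta\to0$. Part (a) gives (i). Part (b) then gives
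$M(b)^2\le2\tau-8\gamma\tau^2+O(\tau^3)$ for every $\gamma<\gamma_*$, which is the
upper bound in (ii).

For $b>1$, a non-zero radial solution with $0\le u\le1$ is obtained by minimizing
$\int|\nabla u|^2+(|x|^2/4-b)u^2+\frac b2u^4$ over real radial functions. Indeed,
this functional is negative on small multiples of $g$, and it does not increase
when $u$ is replaced by $\min(|u|,1)$.

Finally, let $\phi_n$ be any non-zero bounded radial solutions with
$b_n\searrow1$. By (i) and \eqref{eq:green},
$\|\phi_n-\Pi\phi_n\|_\infty=o(\|\phi_n\|_\infty)$. Since $\Pi\phi_n$ is a multiple
of $g$, it follows that $u_n=\phi_n/\phi_n(0)$ tends to $g$ uniformly. Put
$m_n=b_n|\phi_n(0)|^2$ and $\lambda_n=(b_n-1)/m_n$. Then \eqref{eq:Hun} and
\eqref{eq:proj} hold with $r_n=0$, so $\lambda_n\to J(g)=\frac12$ and
\eqref{eq:expand} is valid. Now $W_n=0$, so the computation leading to
\eqref{eq:final} gives the equality $\lambda_n=\frac12+\gamma_*m_n+o(m_n)$. As
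$|\phi_n(0)|^2=\tau_n/\lambda_n$, this is the asserted expansion.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{theorem}\label{thm:opt}
{\rm(i)} Fix a ball $B\subset\Omega$. For large $\kappa$ and $0\le\tau\le2/5$,
every minimizer of $\mathcal G$ satisfies
$\|\psi\|^2_{L^\infty(B)}\ge\frac13\tau-C\kappa^{-2}$.

{\rm(ii)} Let $\Omega$ be the unit disc, fix $b\in(1,5/3]$, and let
$\sigma=\kappa/b$. There are solutions of \eqref{eq:GL} such that every limit
point of $|\psi(0)|$, as $\kappa\to\infty$, equals $|u(0)|$ for some non-zero
bounded radial solution $u$ of \eqref{eq:GLb}.

{\rm(iii)} Let $\Omega$ be the unit disc and $\sigma=\kappa$. There is $c>0$ such
that, for all large $\kappa$, some solution of \eqref{eq:GL} satisfies
$\|\psi\|_{L^\infty(B(0,1/2))}\ge c\kappa^{-1}$.
\end{theorem}

By (ii) and Theorem~\ref{thm:plane}(ii), \eqref{eq:intro} fails for every constant
smaller than $2$. By (iii), the term $C\kappa^{-2}$ cannot be replaced by
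$o(\kappa^{-2})$.

Let $\Gamma$ be a closed group of rotations of the disc. The direct method gives
a minimizer of $\mathcal G$ among the pairs with $\psi(Rx)=\psi(x)$ and
$\A(Rx)=R\A(x)$ for all $R\in\Gamma$. We call it a $\Gamma$-minimizer. It solves
\eqref{eq:GL} by the principle of symmetric criticality \cite{Pal}. Adding the
second variations in the directions $\phi$ and $i\phi$, we get
\begin{equation}\label{eq:stable}
\int_\Omega|p_{\kappa\sigma\A}\phi|^2-\kappa^2(1-2|\psi|^2)|\phi|^2\,dx\ge0
\end{equation}
for every $\Gamma$-invariant $\phi\in H^1(\Omega)$. For a minimizer in a general
domain, \eqref{eq:stable} holds for all $\phi\in H^1(\Omega)$.

\begin{lemma}\label{lem:stable}
Let $\kappa$ be large, $0\le\tau\le2/5$, $r\ge1/\kappa$ and
$B=B(x_0,r)\subset\Omega$. Let $(\psi,\A)$ be a minimizer, or a
$\Gamma$-minimizer with $x_0=0$. With $\bar h=\sup_B\curl\A$,
\[
2\|\psi\|_{L^\infty(B)}^2\ge1-\frac\sigma\kappa\,\bar h-Ce^{-c\kappa^2r^2}.
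\]
\end{lemma}

\begin{proof}
By \eqref{eq:field}, $\frac12\le\curl\A\le2$. As in \eqref{eq:gauge}, write
$\A(x_0+y)=\nabla\varphi(y)+\tilde\A(y)$ with $|\tilde\A(y)|\le\bar h|y|/2$. In
the symmetric case $\varphi$ is $\Gamma$-invariant. Let
$G(y)=e^{-\kappa\sigma\bar h|y|^2/4}$. Let $\chi$ be a radial cutoff supported in
$|y|<r$, equal to $1$ for $|y|\le r/2$, with $|\nabla\chi|\le C/r$. For
$\phi=e^{-i\kappa\sigma\varphi}\chi G$ we have
\[
\int|p_{\kappa\sigma\A}\phi|^2\le\int|\nabla(\chi G)|^2
+\tfrac14(\kappa\sigma\bar h)^2|y|^2\chi^2G^2
=\kappa\sigma\bar h\int|\phi|^2+\int|\nabla\chi|^2G^2 .
\]
The last integral is at most $Ce^{-c\kappa^2r^2}$, while
$\int|\phi|^2\ge c\kappa^{-2}$. The claim follows from \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Part (i) follows from Lemma~\ref{lem:stable} and \eqref{eq:field}.

For (ii), take $\Gamma$-minimizers with $\Gamma=SO(2)$. In the gauge
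\eqref{eq:gauge} with $x_0=0$, the functions $e^{i\varphi}\Psi$ are radial. By
elliptic estimates, any sequence of them with $\kappa\to\infty$ has a subsequence
converging in $C^1_{\rm loc}$ to a bounded radial solution of \eqref{eq:GLb}. The
limit is non-zero by Lemma~\ref{lem:stable}, applied with $r=R/\kappa$ for a
large fixed $R$.

For (iii), let $N=\lfloor\kappa^2/2-\kappa\rfloor$, let $\Gamma$ be generated by
the rotation through $2\pi/N$, and take $\Gamma$-minimizers. It suffices to show
that every sequence $\kappa\to\infty$ has a subsequence along which
$\kappa\|\psi\|_{L^\infty(B(0,1/2))}$ stays away from zero.

We first identify the boundary layer. In polar coordinates put $r=1-t/\kappa$ and
$\theta=s/\kappa$, and set $f_\kappa(s,t)=e^{iN\theta}\psi$. By \eqref{eq:field}
and elliptic regularity, $\|\A-\F\|_\infty\le C\kappa^{-2}$. So the rescaled
vector potential acting on $f_\kappa$ is, for $t\le\kappa/2$,
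\[
\kappa\A-\frac N{\kappa r}\,e_\theta=(1-t)\,e_\theta+O\big(\kappa^{-1}(1+t^2)\big).
\]
It is divergence free and tangent to the boundary, so $f_\kappa$ satisfies a
Neumann condition. By $W^{2,p}$ estimates up to the boundary, a subsequence
converges in $C^1_{\rm loc}(\R\times[0,\infty))$. The period $2\pi\kappa/N$ of
$f_\kappa$ in $s$ tends to zero. Hence the convergence is uniform in $s$, and the
limit $f$ depends only on $t$. It solves
\begin{equation}\label{eq:1D}
-f''+(1-t)^2f=(1-|f|^2)f,\qquad f'(0)=0 .
\end{equation}
By Theorem~\ref{thm:main}, $f$ and $f'$ decay exponentially.

Next we insert $\phi=e^{-iN\theta}\chi(t)$ into \eqref{eq:stable}, with
$\chi\in C_c^\infty([0,\infty))$ real. In the limit,
\[
\int_0^\infty\chi'^2+\big((1-t)^2-1+2|f|^2\big)\chi^2\,dt\ge0 .
\]
By approximation we may take $\chi=e^{-(t-1)^2/2}$. If $f=0$, the left side then
equals $-\chi(0)\chi'(0)=-1/e$. Thus $f\not\equiv0$, and $f(0)\ne0$ by uniqueness
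for \eqref{eq:1D}. We multiply \eqref{eq:1D} by $2\bar f'$, take real parts and
integrate, as is standard for this half-line model \cite{FHBook}. The result is
\[
\int_0^\infty(1-t)|f|^2\,dt=\tfrac14|f(0)|^4>0 .
\]

Finally, the second equation in \eqref{eq:GL} gives
$\partial_r\curl\A=\kappa^{-1}j$, where
$j=\kappa^{-1}\Re(\bar\psi\,e_\theta\cdot p_{\kappa^2\A}\psi)$. We have
$j\to(1-t)|f|^2$, uniformly in $\theta$ and locally uniformly in $t$. By
Theorem~\ref{thm:main}, $|j|\le C(\kappa^{-2}+e^{-ct})$. Therefore
\[
\kappa^2\big(1-\curl\A(r,\theta)\big)=\int_0^{\kappa(1-r)}j\,dt
\longrightarrow\tfrac14|f(0)|^4,
\]
uniformly for $r\le\frac12$. Lemma~\ref{lem:stable} now yields
$\liminf\kappa^2\|\psi\|^2_{L^\infty(B(0,1/2))}\ge\frac18|f(0)|^4>0$.
\end{proof}

\section{Estimates in three dimensions}\label{sec:3D}
Let now $\Omega\subset\R^3$ be bounded and smooth, and let
$\F=(-x_2/2,x_1/2,0)$. We keep the equation and the boundary condition for $\psi$
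in \eqref{eq:GL}. As in \cite{FK3}, the conditions on $\A$ are
\[
\A-\F\in\dot H^1(\R^3),\quad\Div\A=0,\quad
\curl^2\A=-\tfrac1{\kappa\sigma}\Re(\bar\psi\,p_{\kappa\sigma\A}\psi)\,
{\bf 1}_\Omega\quad\text{in }\R^3 .
\]
For large $\kappa$ and $\kappa/2\le\sigma\le2\kappa$, the bounds $|\psi|\le1$ and
\eqref{eq:apriori} remain valid \cite[Section~3]{FK3}.

\begin{theorem}\label{thm:3D}
For large $\kappa$ and $\kappa/2\le\sigma\le2\kappa$, every solution satisfies
\[
|\psi(x)|\le C\Big(|\tau|_+^{1/2}+\frac1{\kappa d(x)}
+\kappa^{-2/3}(\log\kappa)^{1/3}\Big),\qquad x\in\Omega .
\]
\end{theorem}

In particular $|\psi|\le C(|\tau|_+^{1/2}+\kappa^{-\delta})$ on
$\{d\ge\kappa^{-\delta}\}$ for every $\delta\in(0,\frac12]$. This is the form of
bound proposed in \cite{FK3}. We do not claim that the last term in the theorem
is optimal.

\begin{proof}
Rescale as in Section~\ref{sec:system}, but let
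$\beta=\|\nabla(\A-\F)\|_\infty$. Since $\A-\F$ is a Newtonian potential,
\begin{equation}\label{eq:newton}
\beta\le C\kappa^{-2}\sup_x\int_\Omega
\frac{|\psi|\,|p_{\kappa\sigma\A}\psi|(y)}{|x-y|^2}\,dy\le C\kappa^{-1}.
\end{equation}
We replace \eqref{eq:gauge} by $\av(x_0+y)=\av(x_0)+\F(y)+\av'(y)$. Here
$\Div\av'=0$, and $|\av'|\le\beta|y|\le C$ for $|y|<D(x_0)$. Thus
\eqref{eq:interior} still holds.

We claim that $|\Psi|\le w:=L(|\tau|_+^{1/2}+\beta^{1/3}+D^{-1})$ if $L$ is large.
If not, let $x_0$ maximize $|\Psi|/w$, and put $m=b|\Psi(x_0)|^2\le2$ and
$D_0=D(x_0)\ge L$. Then
\[
b-1\le mL^{-2},\qquad\beta\le Cm^{3/2}L^{-3},\qquad D_0^{-1}\le Cm^{1/2}L^{-1}.
\]
In particular $\mu:=\frac34m-(b-1)\ge\frac58m$. By maximality, the function
$U(y)=e^{i\av(x_0)\cdot y}\Psi(x_0+y)/\Psi(x_0)$ satisfies $|U|\le1+2|y|/D_0$ for
$|y|\le D_0/2$. For $|y|\le D_0/3$ we therefore have $|p_\F U|\le C$ and
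\[
(H+\mu)U=m\big(\tfrac34-|U|^2\big)U+O(\beta|y|),\qquad
\big|\tfrac34-|U|^2\big|\,|U|\le\tfrac14+C|y|/D_0,
\]
where $H=p_\F^2-1$. We used that $|\frac34-s^2|s\le\frac14$ on $[0,1]$.

Write $y=(y',y_3)$ and let $\chi(y)=\chi_0(|y'|/D_0)\chi_0(|y_3|/D_0)$, where
$0\le\chi_0\le1$ is smooth, equals $1$ on $[0,\frac18]$, and vanishes on
$[\frac15,\infty)$. Since $|\nabla_{y'}\chi|\le C|y'|D_0^{-2}$,
\begin{gather*}
(H+\mu)(\chi U)=R-2\partial_3(U\partial_3\chi),\\
|R|\le\frac m4+C\Big(\frac{m|y|}{D_0}+\beta|y|+\frac{1+|y'|}{D_0^2}\Big).
\end{gather*}
By Mehler's formula, $(H+\mu)^{-1}\phi(0)=\int k\phi\,dy$ with
\[
k(y)=\int_0^\infty\frac{e^{(1-\mu)s}}{4\pi\sinh s}\,e^{-\frac14|y'|^2\coth s}\,
\frac{e^{-y_3^2/4s}}{\sqrt{4\pi s}}\,ds .
\]
The $y$-integral of the integrand is $e^{(1-\mu)s}/\cosh s\le2e^{-\mu s}$. Taking
Gaussian moments, we find
\[
\int k\le\frac2\mu,\quad\int|y'|k\le\frac C\mu,\quad
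\int|y_3|k\le\frac C{\mu^{3/2}},\quad\int|\partial_3k|\le\frac C{\mu^{1/2}} .
\]
It follows that
\[
1=U(0)\le\frac45+C\Big(\frac1{m^{1/2}D_0}+\frac\beta{m^{3/2}}+\frac1{mD_0^2}\Big)
\le\frac45+\frac CL .
\]
This is false for large $L$, and the claim is proved.

The claim, \eqref{eq:interior} and \eqref{eq:apriori} give
$|\psi||p_{\kappa\sigma\A}\psi|\le
C\kappa(|\tau|_++\beta^{2/3}+(1+\kappa d)^{-2})$.
The part of $\{d<s\}$ in a ball of radius $r$ has volume at most
$C\min(r^3,sr^2)$. Hence $\int_{\{d<s\}}|x-y|^{-2}dy\le Cs\log(2+1/s)$. Summing
over dyadic layers in \eqref{eq:newton}, we get
\[
\beta\le C\kappa^{-1}(|\tau|_++\beta^{2/3})+C\kappa^{-2}\log\kappa .
\]
By Young's inequality,
$\beta^{1/3}\le C(|\tau|_+^{1/2}+\kappa^{-2/3}(\log\kappa)^{1/3})$. Together with
the claim, this proves the theorem.
\end{proof}

\end{document}
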